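\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\mm}{\mathbb{M}^n(K)}
\newcommand{\n}{\bar\nabla}
\newcommand{\lap}{\bar\Delta}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A divergence identity for a partially overdetermined problem]
{A divergence identity for a partially overdetermined problem in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xia characterized the umbilical hypersurfaces that meet a given
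umbilical hypersurface of a space form orthogonally by means of a partially
overdetermined mixed boundary value problem. In this paper we give a short,
self-contained proof of their theorem. We write the weighted square of the
traceless Hessian of the solution as the divergence of one vector field, whose
normal component vanishes pointwise on the boundary. No Pohozaev identity,
eigenvalue estimate or boundary integral is needed.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Serrin \cite{Se} says that balls are the only smooth
bounded domains $\Omega\subset\rr^n$ in which one can solve the overdetermined
boundary value problem (BVP)
\[
\Delta u=1\ \text{ in }\Omega,\qquad u=0,\quad \p_\nu u=c\ \text{ on }\p\Omega .
\]
Serrin argued by moving planes. Weinberger \cite{We} found a second proof,
based on a subharmonic $P$-function and the Pohozaev identity, and his method
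was carried over to space forms in \cite{CV,QX}. A free boundary analogue of
Serrin's problem was introduced by Guo and Xia, first in a Euclidean half ball
\cite{GX1} and then in space forms \cite{GX2}. The purpose of this paper is to
give a simpler proof of the main theorem of \cite{GX2}.

Let $n\ge2$, and let $(\mm,\bar g)$ be the sphere $\sph^n$ for $K=1$ and the
hyperbolic space $\hh^n$ for $K=-1$. Fix a complete connected umbilical
hypersurface $S\subset\mm$, and let $B$ be either component of its complement.
We write $\bar N$ for the outward unit normal of $B$ and $\kappa\in\rr$ for
the corresponding constant principal curvature, so that $\n_e\bar N=\kappa e$
for $e$ tangent to $S$.

Let $\Omega\subset B$ be a bounded connected open set whose boundary is the
disjoint union of a hypersurface $\Sigma\subset B$, a relatively open set
$T\subset S$, and a compact $(n-2)$-dimensional submanifold
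$\Gamma=\bar\Sigma\cap\bar T$. Both $\Sigma$ and $T$ are nonempty, and
$\Omega$ is a smooth domain away from $\Gamma$. Nothing is assumed about the
angle along $\Gamma$. With $\nu$ the outward unit normal of $\Sigma$ and
$c\in\rr$, the problem is
\begin{equation}\label{overd}
\begin{cases}
\lap u+nKu=1 & \text{in }\Omega,\\
u=0 & \text{on }\Sigma,\\
\p_\nu u=c & \text{on }\Sigma,\\
\p_{\bar N}u=\kappa u & \text{on }T.
\end{cases}
\end{equation}
Let $W^{1,2}_0(\Omega,\Sigma)$ consist of the functions in $W^{1,2}(\Omega)$
that vanish on $\Sigma$. A weak solution of \eqref{overd} is a function
$u\in W^{1,2}_0(\Omega,\Sigma)$ such that
\begin{equation}\label{weak}
\int_\Omega\big(\bar g(\n u,\n v)+v-nKuv\big)\,dx=\kappa\int_T uv\,dA
\quad\text{for all }v\in W^{1,2}_0(\Omega,\Sigma)
\end{equation}
and $\p_\nu u=c$ on $\Sigma$.

\begin{theorem}[{Guo--Xia \cite[Theorem 1.2]{GX2}}]\label{main}
Suppose that one of the following holds.
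\begin{itemize}
\item[(i)] $S$ is a horosphere or an equidistant hypersurface in $\hh^n$.
\item[(ii)] $S$ is a geodesic sphere in $\hh^n$ or $\sph^n$, and $\Omega$ lies
on one side of a totally geodesic hypersurface through the centre of $S$.
\end{itemize}
If \eqref{overd} has a weak solution
$u\in W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$, then $c>0$ and $\Sigma$ is
contained in an umbilical hypersurface of principal curvature $1/(nc)$ that
meets $S$ orthogonally.
\end{theorem}

\begin{remark}
In \cite{GX2} the normal is chosen so that $\kappa>0$, and the two sides of
$S$ are called $B^{\rm int}_{K,\kappa}$ and $B^{\rm ext}_{K,\kappa}$. The
condition $\p_{\bar N}u=\kappa u$ is unchanged when $\bar N$ and $\kappa$ both
change sign. Thus Theorem \ref{main} covers both sides, the exterior one being
our case $\kappa<0$.
\end{remark}

Let $A$ be the traceless Hessian of $u$. As in \cite{GX2}, the theorem is
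deduced from the two facts
\begin{equation}\label{twofacts}
u<0\ \text{ in }\Omega,\qquad \int_\Omega Vu\,|A|^2\,dx=0,
\end{equation}
where $V$ is a positive weight. Guo and Xia derive the first from estimates
for two mixed eigenvalue problems. For the second they prove a weighted
Pohozaev identity and then integrate by parts repeatedly, until the integrals
over $T$ cancel. In the Euclidean half ball, Magnanini and Poggesi \cite{MP}
refined this computation into an integral identity valid without the condition
$\p_\nu u=c$. Jia, Lu, Xia and Zhang \cite{JLXZ} extended that identity to
inhomogeneous Robin data, using an auxiliary function $\varphi$ and another
chain of integrations by parts. Xie \cite{Xie} extended it to space forms,
constructing $\varphi$ case by case and relying on \cite{GX2} for the sign of
$u$. See also \cite{AF} for related identities for the Dirichlet problem.

Our observation is that the integrand in \eqref{twofacts} is itself a
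divergence:
\begin{equation}\label{key}
Vu\,|A|^2=\dv\big(u\,AZ-PZ\big),\qquad Z=V\n(u-\varphi)-(u-\varphi)\n V .
\end{equation}
Here $P$ is the $P$-function, normalized to vanish on $\Sigma$. The functions
$u$ and $P$ vanish on $\Sigma$, and the vectors $AZ$ and $Z$ are tangent to
$T$, so there is no boundary term to compute. The sign of $u$ comes from one
more application of the divergence theorem.

The objects in \eqref{key} are known. The weight $V$ is that of \cite{WX,GX2},
the function $P$ is that of \cite{We,CV,QX}, and the use of $\int u|A|^2$ in
Serrin's problem goes back to Payne and Schaefer \cite{PS}. The function
$\varphi$ and the field $Z$ occur in \cite{MP,JLXZ,Xie}, and it is noted in
\cite{MP,JLXZ} that $Z$ is divergence free and tangent to $T$. What we add is
the use of the full symmetrized derivative of $Z$, which equals $VA$ and leads
to \eqref{key}. Pairing a divergence free symmetric tensor with a vector field
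is a familiar device from the work of Obata \cite{Ob} and Schoen \cite{Sc}.

The paper has three further sections. Section 2 constructs $V$ and $\varphi$
by linear algebra. Section 3 contains the facts that do not use the condition
$\p_\nu u=c$. Section 4 proves \eqref{key} and Theorem \ref{main}.

\section{Linear functions in space forms}

We realize $\mm$ as a component of the quadric
$\{x\in\rr^{n+1}:\ip xx=K\}$, where $\ip\cdot\cdot$ is the Euclidean product
for $K=1$ and the Minkowski product for $K=-1$. On tangent vectors this
product is $\bar g$. The flat connection $D$ of $\rr^{n+1}$ satisfies the
Gauss formula
\begin{equation}\label{gauss}
D_XY=\n_XY-K\ip XY\,x .
\end{equation}
For $e$ tangent to $S$ it gives $D_e\bar N=\kappa e=\kappa D_ex$. Hence
\[
a:=\bar N-\kappa x
\]
is constant along $S$, and $a\neq0$ because $\ip a{\bar N}=1$. By
\eqref{gauss} and the definition of $a$, each linear function
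$\ell_b(x)=\ip bx$, $b\in\rr^{n+1}$, satisfies
\begin{equation}\label{linear}
\n^2\ell_b+K\ell_b\,\bar g=0\ \text{ in }\mm,\qquad
\p_{\bar N}\ell_b-\kappa\ell_b=\ip ab\ \text{ on }S .
\end{equation}

\begin{prop}\label{aux}
In cases {\rm(i)} and {\rm(ii)} there are smooth functions $V$ and $\varphi$
on $\mm$ such that $V>0$ in $\Omega$ and
\begin{alignat}{2}
\n^2V+KV\bar g&=0, &\qquad \p_{\bar N}V&=\kappa V\ \text{ on }S,\label{V}\\
\n^2\varphi+K\varphi\,\bar g&=\tfrac1n\bar g, &
\p_{\bar N}\varphi&=\kappa\varphi\ \text{ on }S.\label{phi}
\end{alignat}
\end{prop}

\begin{proof}
Since $a\ne0$, there is $q$ with $\ip aq=\kappa$. By \eqref{linear},
$\varphi=\frac Kn(1+\ell_q)$ satisfies \eqref{phi}. For $V$ we take
$\pm\ell_b$, where $b\perp a$ is such that $\ell_b$ has no zero in $\Omega$.
It remains to find $b$.

In case (i), $\ip aa=1-\kappa^2\ge0$. Either $a$ is null or $a^\perp$ is
Lorentzian, so $a^\perp$ contains a nonzero null vector $b$. Such a vector is
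orthogonal to no timelike vector, and so $\ell_b$ has no zero in $\hh^n$.

In case (ii), $a$ is fixed by all isometries that fix the centre $o$ of $S$,
so it is a multiple of $o$. The totally geodesic hypersurface in (ii) is
$\{\ell_b=0\}$ for some $b\perp o$, and we take this $b$.
\end{proof}

Assumptions (i) and (ii) are not used again.

\section{Mixed BVP in space forms}

From now on $u$ is as in Theorem \ref{main}. We use the standard local
regularity theorem: a weak solution of a linear elliptic equation with smooth
coefficients and data is smooth in the interior, and up to each smooth open
piece of the boundary that carries a Dirichlet condition or a Robin condition
(see e.g.\ \cite[Chapter 4]{Mc}). Thus
$u\in C^\infty(\bar\Omega\setminus\Gamma)$ and \eqref{overd} holds pointwise.

The corner $\Gamma$ is handled by the usual cut-off argument; compare
\cite[Lemma 2.1]{PT}.

\begin{prop}\label{divthm}
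Let $F\in C^1(\bar\Omega\setminus\Gamma)\cap L^2(\Omega)$ be a vector field
with $\dv F\in L^1(\Omega)$ whose normal component vanishes on $\Sigma\cup T$.
Then $\int_\Omega\dv F\,dx=0$.
\end{prop}

\begin{proof}
The $\ep$-neighbourhood $U_\ep$ of $\Gamma$ has volume $O(\ep^2)$. Take a
smooth function $0\le\eta_\ep\le1$ that vanishes near $\Gamma$, equals $1$
outside $U_\ep$, and has $|\n\eta_\ep|\le C/\ep$. The divergence theorem for
$\eta_\ep F$ and the Cauchy--Schwarz inequality give
\[
\Big|\int_\Omega\eta_\ep\dv F\,dx\Big|
=\Big|\int_\Omega\ip F{\n\eta_\ep}\,dx\Big|
\le C\|F\|_{L^2(\Omega\cap U_\ep)} .
\]
Now let $\ep\to0$.
\end{proof}

\begin{prop}\label{sign}
We have $u<0$ in $\Omega$.
\end{prop}

\begin{proof}
By \eqref{overd} and \eqref{V}, the bounded field $Y=V\n u-u\n V$ is tangent
to $T$ and has $\dv Y=V$. Let $f$ be smooth and nondecreasing, with $f=0$ on
$(-\infty,0]$ and $f=1$ on $[1,\infty)$. The field $f(u/\ep)Y$ vanishes on
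$\Sigma$, so Proposition \ref{divthm} gives
\[
\int_\Omega f\Big(\frac u\ep\Big)V\,dx
=\int_\Omega f'\Big(\frac u\ep\Big)
\Big(\frac u\ep\ip{\n u}{\n V}-\frac V\ep|\n u|^2\Big)dx
\le C\,\big|\{0<u<\ep\}\big| .
\]
Letting $\ep\to0$ we get $\int_{\{u>0\}}V\,dx\le0$, and hence $u\le0$. A zero
of $u$ in $\Omega$ would be a maximum point at which $\lap u=1$, which is
impossible.
\end{proof}

Next put $w=u-\varphi$. By \eqref{overd} and \eqref{phi},
\begin{equation}\label{w}
\lap w+nKw=0\ \text{ in }\Omega,\qquad \p_{\bar N}w=\kappa w\ \text{ on }T .
\end{equation}
Identifying symmetric $2$-tensors with endomorphisms, we define
\begin{equation}\label{AZ}
A=\n^2w+Kw\,\bar g=\n^2u+\big(Ku-\tfrac1n\big)\bar g,\qquad Z=V\n w-w\n V .
\end{equation}

\begin{prop}\label{fields}
The fields $Z$ and $AZ$ are tangent to $T$, and in $\Omega$
\[
\dv Z=0,\qquad \dv(AZ)=V|A|^2 .
\]
\end{prop}

\begin{proof}
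By \eqref{w}, $\tr A=0$. Since $\overline{\rm Ric}=(n-1)K\bar g$, the Ricci
identity gives
\[
\dv A=\n\lap w+(n-1)K\n w+K\n w=\n(\lap w+nKw)=0 .
\]
In an orthonormal frame, \eqref{V} gives
\[
\n_iZ_j=VA_{ij}+(V_iw_j-w_iV_j),
\]
and the term in parentheses is skew-symmetric. Hence $\dv Z=V\tr A=0$ and
$\dv(AZ)=\sum_{i,j}A_{ij}\n_iZ_j=V|A|^2$.

On $T$ we have $\ip Z{\bar N}=V\kappa w-w\kappa V=0$. We may therefore
differentiate the boundary condition in \eqref{w} along $Z$, as is done for
$u$ in \cite{GX1,GX2}. Using $\n_Z\bar N=\kappa Z$, we find
\[
0=Z\big(\ip{\n w}{\bar N}-\kappa w\big)=\n^2w(Z,\bar N)=\ip{AZ}{\bar N}.
\qedhere
\]
\end{proof}

\section{Partially overdetermined BVP in space forms}

We now use the condition $\p_\nu u=c$. Set
\[
P=\tfrac12\big(|\n u|^2+Ku^2-c^2\big)-\tfrac1n u .
\]
By \eqref{AZ} and the two boundary conditions on $\Sigma$,
\begin{equation}\label{P}
\n P=A\n u\ \text{ in }\Omega,\qquad P=0\ \text{ on }\Sigma .
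\end{equation}

\begin{prop}\label{vanish}
We have $A=0$ in $\Omega$.
\end{prop}

\begin{proof}
Let $F=u\,AZ-PZ$. Proposition \ref{fields}, \eqref{P} and the symmetry of $A$
give
\[
\dv F=\ip{\n u}{AZ}+uV|A|^2-\ip{A\n u}{Z}=uV|A|^2 ,
\]
which is \eqref{key}. The field $F$ vanishes on $\Sigma$ and is tangent to
$T$. Since $u\in W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$, the quantities
$u$, $P$, $Z$ are bounded and $A\in L^2(\Omega)$. So Proposition \ref{divthm}
applies and gives $\int_\Omega uV|A|^2\,dx=0$. By Propositions \ref{aux} and
\ref{sign}, $uV<0$ in $\Omega$, and therefore $A=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By \eqref{gauss} and Proposition \ref{vanish},
\[
D_X(\n w+Kwx)=AX=0
\]
for every tangent vector $X$ at a point of $\Omega$. As $\Omega$ is connected,
$\n w+Kwx$ is a constant vector $p$, and taking the product with $x$ gives
$w=\ell_p$. We extend $u$ to $\mm$ by the formula $u=\varphi+\ell_p$. By
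\eqref{linear} and \eqref{phi}, $\p_{\bar N}u-\kappa u$ is constant on $S$,
and it vanishes on $T$. Hence
\begin{equation}\label{global}
\n^2u=\big(\tfrac1n-Ku\big)\bar g\ \text{ in }\mm,\qquad
\p_{\bar N}u=\kappa u\ \text{ on }S .
\end{equation}
In particular $\n P=0$ in $\mm$, so $P\equiv0$ by \eqref{P}.

Along the geodesic leaving a point of $\Sigma$ in the direction $-\nu$ we have
$u=-ct+\frac1{2n}t^2+O(t^3)$. This is negative for small $t>0$ by Proposition
\ref{sign}, so $c>0$.

The set $\hat\Sigma=\{u=0\}$ is the section of $\mm$ by an affine hyperplane,
and it contains $\Sigma$. Since $P\equiv0$, the field $\n u/c$ is a unit
normal of $\hat\Sigma$, equal to $\nu$ on $\Sigma$. By \eqref{global}, the
second fundamental form of $\hat\Sigma$ is the restriction of
$\frac1c\n^2u=\frac1{nc}\bar g$, and on $\hat\Sigma\cap S$ we have
$\ip{\n u}{\bar N}=\kappa u=0$. Thus $\hat\Sigma$ is umbilical with principal
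curvature $1/(nc)$ and meets $S$ orthogonally.
\qed

\begin{remark}
Without the condition $\p_\nu u=c$, identity \eqref{key} still holds and $F$
is still tangent to $T$, while on $\Sigma$
\[
-\ip F\nu=\tfrac12\big((\p_\nu u)^2-c^2\big)\big(V\p_\nu w-w\,\p_\nu V\big).
\]
This is the boundary integrand in the identities of \cite{MP,JLXZ,Xie}, so
\eqref{key} can be viewed as their pointwise form.
\end{remark}

\end{document}
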